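# Short proofs of the subgroup and equivalence theorems for almost-Riemannian structures on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal structure theorems of Ayala and Jouan's *Almost-Riemannian geometry on Lie groups*. In the subgroup theorem, the structure theory of solvable Lie algebras is replaced by the fact that a matrix has finitely many eigenvalues. The argument also leads to a necessary and sufficient condition, valid on every connected Lie group. In the equivalence theorem, we obtain the Lie group directly as an orbit of a free action, without Lie's third theorem or a covering argument.

## 1. Results and previous work

Two results of [AJ] can be called its main theorem. Theorem 2, the subgroup theorem, is its principal result on the singular locus. Theorem 4, the equivalence theorem, is the characterization announced in its abstract. We prove both, and use no result of [AJ]. Numbering refers to the arXiv version.

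### 1.1 The subgroup theorem

Let $G$ be a connected Lie group, and let $\mathfrak g$ be its Lie algebra of left-invariant fields. A vector field $\mathcal X$ is *linear* if its flow $\varphi_t$ is a one-parameter group of automorphisms. Then $T_e\varphi_t=e^{tD}$, where $D=-\operatorname{ad}\mathcal X$ is a derivation of $\mathfrak g$.

A *simple almost-Riemannian structure* has an orthonormal frame consisting of $\mathcal X$ and a basis of a hyperplane $\Delta\subset\mathfrak g$. Its *singular locus* is
$$\mathcal Z=\{g\in G:\ \mathcal X_g\in TL_g(\Delta)\}.$$
The frame must satisfy the *rank condition*: the Lie algebra it generates spans every tangent space. If $\Delta$ is a subalgebra, this forces $D\Delta\not\subset\Delta$. Otherwise $\mathbb R\mathcal X+\Delta$ would be a Lie algebra whose values at $e$ span only $\Delta$.

**Theorem A.** *Let $\Delta$ be a subalgebra with $D\Delta\not\subset\Delta$. Suppose that $\Delta$ contains some term of the derived series of $\mathfrak g$, as it does when $\mathfrak g$ is solvable. Then $\mathcal Z$ is a closed subgroup of codimension one, with Lie algebra $D^{-1}\Delta$.*

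The solvable case is [AJ, Theorem 2], and the proof there is the only one I know of. It treats the case of an ideal $\Delta$ separately, and uses:

- the theorem, quoted from Bourbaki, that derivations of a solvable Lie algebra take values in its nilradical;
- a lemma on hyperplane subalgebras of nilpotent algebras;
- a power series for $\mathcal X$, with an induction on products of exponentials;
- a prior theorem that $\mathcal Z$ is a submanifold.

The proof in Section 2 needs none of these. It keeps the final idea of [AJ], which is to intersect $\Delta$ with a suitable ideal and apply a cocycle identity. The new point is how that ideal is found.

The hypothesis of Theorem A is also necessary. Write $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $\mathfrak g''=[\mathfrak g',\mathfrak g']$.

**Theorem B.** *Let $G$ be any connected Lie group, and let $\Delta$ be a subalgebra with $D\Delta\not\subset\Delta$. The following are equivalent:*

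1. *$\mathcal Z$ is a subgroup;*
2. *$D^{-1}\Delta$ is a subalgebra;*
3. *$\mathfrak g''\subset\Delta$.*

*In that case $\mathcal Z$ is connected and $G\setminus\mathcal Z$ has exactly two components.*

To my knowledge this is new. An example on $SL(2,\mathbb R)$ where (1) and (2) fail is given in [AJ]. Connectedness results for three-dimensional solvable groups are in [ADG].

### 1.2 The equivalence theorem

For a closed subgroup $H\subset G$, the *invariant fields* on $H\backslash G$ are the projections of the left-invariant fields. They are special cases of the affine fields of [AJ].

**Theorem C.** *Let $f_1,\dots,f_n$ be smooth vector fields on a connected manifold $M$. Suppose that they satisfy the rank condition and generate a finite-dimensional Lie algebra $\mathcal L$.*

*(a) If the $f_i$ are complete, there are a connected Lie group $G$, a closed subgroup $H$, and a diffeomorphism $H\backslash G\to M$ carrying the invariant fields onto $\mathcal L$.*

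*(b) Without completeness, the same holds near each point of $M$, with $H$ a connected Lie subgroup and $H\backslash G$ read as the space of local cosets of $H$ near $e$. If $H$ is closed, this space is an open subset of the usual quotient.*

Applied to an almost-Riemannian frame, this gives [AJ, Theorem 4]. The frame becomes a frame of invariant fields, and a diffeomorphism matching orthonormal frames is an equivalence of the structures. Section 5 shows that the local assertion of [AJ] has to be read as in (b): it is false if $H$ is required to be closed.

The statement of Theorem C is known. Part (a) is the transitive case of a theorem of Palais [P], of which Loos [L] gave an elementary proof covering Banach manifolds. Ayala and Jouan deduce their theorem from Jouan [J]. His proof of (a) takes a simply connected group $G$ from Lie's third theorem and foliates $M\times G$. It then uses normal accessibility to show that a leaf covers $G$, concludes that the leaf is a graph, and builds an action from that graph.

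The proof of (a) in Section 4 needs only the Frobenius and inverse function theorems to construct the group. It uses transitivity to make the group generated by the flows act *freely* on $M\times GL(\mathcal L)$. That group is then itself a leaf, and its multiplication and action are already given. I have not seen the theorem proved this way.

## 2. Proof of Theorem A

Write $\Delta=\ker\omega$ with $\omega\in\mathfrak g^*$, and put
$$F(g)=\frac{d}{dt}\Big|_{t=0}g^{-1}\varphi_t(g)\in\mathfrak g .$$
Thus $\mathcal Z=F^{-1}(\Delta)$. Differentiating
$$(gh)^{-1}\varphi_t(gh)=h^{-1}\bigl(g^{-1}\varphi_t(g)\bigr)h\cdot h^{-1}\varphi_t(h)$$
gives
$$F(gh)=\operatorname{Ad}(h^{-1})F(g)+F(h).\tag{1}$$

The differential of $g\mapsto g^{-1}\varphi_t(g)$ at $e$ is $e^{tD}-I$. Hence $d(\omega\circ F)_e=\omega\circ D\neq0$, and so
$$\text{near $e$, the set $\mathcal Z$ is a hypersurface with }T_e\mathcal Z=D^{-1}\Delta.\tag{2}$$
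Since $\mathcal Z$ is closed, it remains to show that it is a subgroup.

Let $\mathfrak k$ be the last term of the derived series that is not contained in $\Delta$. It is an ideal with $\mathfrak g=\Delta+\mathfrak k$ and $[\mathfrak k,\mathfrak k]\subset\Delta$. Observe that
$$\text{if $\mathfrak a$ is an ideal and $[\mathfrak k,\mathfrak a]\subset\Delta$, then $\mathfrak a\cap\Delta$ is an ideal,}\tag{3}$$
because both $\Delta$ and $\mathfrak k$ normalize $\mathfrak a\cap\Delta$. Recall that ideals are $\operatorname{Ad}(G)$-invariant, since $G$ is connected.

By (3), $\mathfrak k\cap\Delta$ is an ideal. So $G$ acts on the line $\mathfrak k/(\mathfrak k\cap\Delta)$ by a character $\chi$. The number $\chi(\varphi_t(g))$ is an eigenvalue of
$$\operatorname{Ad}(\varphi_t(g))=e^{tD}\operatorname{Ad}(g)\,e^{-tD},$$
and hence of $\operatorname{Ad}(g)$. It is continuous in $t$ and takes finitely many values, so it is constant. Therefore $g^{-1}\varphi_t(g)\in\ker\chi$, and $F$ takes its values in the ideal
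$$\mathfrak n=\operatorname{Lie}(\ker\chi)=\{A\in\mathfrak g:\ [A,\mathfrak k]\subset\Delta\}.$$

By (3) again, $\mathfrak n\cap\Delta$ is an ideal, and $\mathcal Z=F^{-1}(\mathfrak n\cap\Delta)$. This set is closed under products by (1). It is closed under inverses because (1) gives $F(g^{-1})=-\operatorname{Ad}(g)F(g)$. ∎

The finite-spectrum device is the one familiar from the group-theoretic proof of Lie's theorem.

## 3. Proof of Theorem B

Condition 3 implies condition 1 by Theorem A. Condition 1 implies condition 2 by (2), whose proof used only $\omega\circ D\ne0$.

**Condition 2 implies condition 3.** We compute with left-invariant forms, so that $d\lambda(A,B)=-\lambda([A,B])$. A hyperplane $\ker\lambda$ is a subalgebra exactly when $\lambda\wedge d\lambda=0$. The transpose $D^*$ extends to a derivation of $\Lambda\mathfrak g^*$. It commutes with $d$ because the maps $e^{tD}$ are automorphisms.

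Put $\alpha=D^*\omega$. Then $\ker\alpha=D^{-1}\Delta$, and $\alpha,\omega$ are independent because $D\Delta\not\subset\Delta$. Since $\Delta$ is a subalgebra, $d\omega=\omega\wedge\theta$ for some $\theta\in\mathfrak g^*$. Applying $D^*$ gives
$$d\alpha=\alpha\wedge\theta+\omega\wedge D^*\theta .$$
Condition 2 says that $\alpha\wedge d\alpha=0$, so $D^*\theta=a\alpha+b\omega$ for some reals $a,b$. Replacing $\theta$ by $\theta-a\omega$, we obtain
$$d\omega=\omega\wedge\theta,\qquad d\alpha=\alpha\wedge\theta.\tag{4}$$

Applying $d$ gives $\omega\wedge d\theta=\alpha\wedge d\theta=0$, so $d\theta=c\,\omega\wedge\alpha$ for some real $c$. Applying $d$ again gives $2c\,\omega\wedge\alpha\wedge\theta=0$. Thus either $c=0$, or $\theta$ is a combination of $\omega$ and $\alpha$, in which case (4) gives $d\theta=\theta\wedge\theta=0$.

In both cases $d\theta=0$, so $\theta$ vanishes on $\mathfrak g'$. For $A,B\in\mathfrak g'$ we get $\omega([A,B])=-(\omega\wedge\theta)(A,B)=0$. This is condition 3.

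**Connectedness.** In Section 2 we have $\mathfrak k\subset\mathfrak n$, so $\mathfrak n/(\mathfrak n\cap\Delta)$ is a line. By (1), the formula
$$x\cdot h=\operatorname{Ad}(h^{-1})x+F(h)$$
defines a right action of $G$ on this line, and $\mathcal Z$ is the stabilizer of $0$. The orbit $\mathcal Z\backslash G$ is connected and one-dimensional, so it is an open interval.

Let $\mathcal Z_0$ be the identity component of $\mathcal Z$. Then $\mathcal Z_0\backslash G\to\mathcal Z\backslash G$ is a connected covering of an interval, so $\mathcal Z=\mathcal Z_0$. Thus $G$ is a fibre bundle over an open interval with connected fibre. Removing the fibre $\mathcal Z$ leaves two components. ∎

## 4. Proof of Theorem C

### Part (a)

Write $\Phi^X_t$ for the flow of $X$. Let $\Gamma$ be the group of diffeomorphisms generated by the flows of the complete fields in $\mathcal L$.

**Step 1: $\Gamma$ preserves $\mathcal L$ and is transitive.** This step is standard. Let $X,Y\in\mathcal L$ with $X$ complete, and put $Y_t=e^{-t\operatorname{ad}X}Y$. Then
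$$\tfrac{d}{dt}(\Phi^X_t)^*Y_t=(\Phi^X_t)^*\bigl([X,Y_t]+\dot Y_t\bigr)=0,$$
so
$$(\Phi^X_t)_*Y=e^{-t\operatorname{ad}X}Y.\tag{5}$$

Thus $\Gamma$ preserves $\mathcal L$, and hence also the span of the complete fields in $\mathcal L$. By (5), this span is stable under every $\operatorname{ad}f_i$. It contains the $f_i$, so it equals $\mathcal L$.

Choose a basis $X_1,\dots,X_d$ of complete fields, and put
$$E(t)=\Phi^{X_1}_{t_1}\circ\dots\circ\Phi^{X_d}_{t_d}\in\Gamma\qquad(t\in\mathbb R^d).$$
By the rank condition, $t\mapsto E(t)q$ is a submersion at $0$ for each $q\in M$. So all orbits are open. Since $M$ is connected, $\Gamma$ is transitive.

**Step 2: a free action.** Let $\Gamma$ act on $N=M\times GL(\mathcal L)$ by
$$\gamma(q,a)=(\gamma q,\ \gamma_*\circ a).$$
Suppose that $\gamma$ fixes $(q,a)$. Then $\gamma_*$ is the identity on $\mathcal L$, so $\gamma$ commutes with the generating flows, and hence with $\Gamma$. Since it fixes $q$, it fixes every point of $\Gamma q=M$. So the action is free.

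For $X\in\mathcal L$, define a vector field on $N$ by
$$\widehat X(q,a)=\bigl(X(q),\ -(\operatorname{ad}X)\circ a\bigr).$$
The map $X\mapsto\widehat X$ preserves brackets, because the bracket of the fields $a\mapsto Ba$ and $a\mapsto Ca$ is $a\mapsto-[B,C]a$. For complete $X$, (5) shows that the flow of $\widehat X$ is the action of $\Phi^X_t$.

If $\widehat X(q,a)=0$, then $X$ is central in $\mathcal L$, hence $\Gamma$-invariant by (5). It vanishes at $q$, so $X=0$. The fields $\widehat X$ therefore span an involutive distribution of constant rank $d$.

**Step 3: $\Gamma$ is a leaf.** Let $S$ be a leaf of this distribution. The generating flows are tangent to $S$, so $\Gamma$ acts on $S$ by diffeomorphisms. For each $x\in S$, the map $t\mapsto E(t)x$ is a local diffeomorphism into $S$ at $0$. Thus the orbits in $S$ are open, and $S$ is a single orbit.

Fix $x_0\in S$. By freeness, $\gamma\mapsto\gamma x_0$ is a bijection $\Gamma\to S$. It makes $\Gamma$ a connected manifold, with local parametrizations $t\mapsto E(t)\gamma_0$. In these parametrizations, the actions $\Gamma\times S\to S$ and $\Gamma\times M\to M$ both read
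$$(t,x)\longmapsto E(t)\gamma_0x,$$
so both are smooth.

The first action is the multiplication of $\Gamma$. Inversion is then smooth by the implicit function theorem, so $\Gamma$ is a Lie group. The second action is transitive, and it sends the basis $\partial/\partial t_j$ of $T_e\Gamma$ to the fundamental fields $X_j$.

Let $G$ be the opposite group of $\Gamma$, acting on the right, and let $H$ be the stabilizer of a point of $M$. The orbit map induces a diffeomorphism $H\backslash G\to M$. It carries the invariant fields onto the fundamental fields, that is, onto $\mathcal L$. ∎

Step 2 is modelled on the classical embedding of an isometry group in a frame bundle [K]. Its last observation, on central fields with a zero, also appears as [J, Lemma 1].

**Remark.** In [AJ] the group is built from an ideal $\mathcal L_0\subset\mathcal L$ satisfying the rank condition. That form follows at once. The connected subgroup $G_0\subset G$ corresponding to $\mathcal L_0$ has open orbits, so $M\cong(H\cap G_0)\backslash G_0$. The invariant fields are now $\mathcal L_0$, and each $f_i$ normalizes them.

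### Part (b)

This is the classical graph argument, and here we do use Lie's third theorem. Let $G$ be a connected Lie group with Lie algebra $\mathcal L$, and write $X^G$ for the left-invariant field of $X$. Fix $p\in M$. Let $H$ be the connected subgroup with Lie algebra $\mathfrak h=\{X\in\mathcal L:X(p)=0\}$.

The fields $(X^G,X)$ span an involutive distribution on $G\times M$ that projects isomorphically onto $TG$. Its leaf through $(e,p)$ is locally the graph of a map $\pi$ with
$$\pi(e)=p,\qquad d\pi(X^G)=X\circ\pi .$$
By the rank condition, $\pi$ is a submersion. For small $Y\in\mathfrak h$ and small $X\in\mathcal L$,
$$\pi(\exp Y\exp X)=\Phi^X_1\bigl(\Phi^Y_1(p)\bigr)=\Phi^X_1(p).$$
So $\pi$ is constant on the local cosets of $H$. These have dimension $\dim\mathcal L-\dim M$, so they are exactly the fibres of $\pi$ in a small submersion chart.

Hence $\pi$ identifies the space of local cosets with a neighbourhood of $p$, and carries $X^G$ to $X$. If $H$ is closed, the projection $G\to H\backslash G$ has the same local fibres, which gives the last assertion. ∎

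## 5. Local cosets are necessary in Theorem C(b)

The obstruction is non-closed isotropy, a phenomenon that goes back to Mostow [M]. We check that it occurs for an almost-Riemannian frame.

Let $K=SU(2)\times SU(2)$. Its Lie algebra is the sum of two copies of $(\mathbb R^3,\times)$, with standard orthonormal bases $e_i$ and $e_i'$. Put
$$v=e_1+\sqrt2\,e_1',\qquad w=\sqrt2\,e_1-e_1'.$$
Let $M$ be a connected space of local cosets $\exp(\mathbb Rv)g$ near $e$. It is an analytic $5$-manifold.

Let $f_1,\dots,f_5$ be the projections to $M$ of the left-invariant fields $v,e_2,e_3,e_2',e_3'$. These five vectors span $w^\perp$ and generate $\operatorname{Lie}K$. The projection is injective on $\operatorname{Lie}K$, because its kernel is an ideal contained in $\mathbb Rv$. So the $f_i$ satisfy the rank condition and generate a copy of $\operatorname{Lie}K$.

The $f_i$ are dependent at the coset of $g$ exactly when $\langle\operatorname{Ad}(g^{-1})v,w\rangle=0$. This analytic function equals $\sqrt2(\cos t-1)$ at $g=\exp(te_2)$. Its zero set is therefore nonempty and nowhere dense, and the $f_i$ form an almost-Riemannian frame.

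Suppose that, near the coset $p$ of $e$, this frame were equivalent to an almost-Riemannian frame of affine fields on a connected homogeneous space $M'$. Affine fields are analytic and complete [J, Sections 3–4]. By analyticity, that frame would also generate a copy of $\operatorname{Lie}K$. By Theorem C(a), the simply connected group $K$ would act on $M'$ with these fundamental fields.

The stabilizer of the point corresponding to $p$ would then be a closed subgroup with Lie algebra $\mathbb Rv$. This is impossible, since $\exp(\mathbb Rv)$ is dense in a $2$-torus.

## References

[AJ] V. Ayala and P. Jouan, *Almost-Riemannian geometry on Lie groups*, SIAM J. Control Optim. 54 (2016); arXiv:1503.03040.

[ADG] V. Ayala, A. Da Silva and D. A. García Hernández, *Almost-Riemannian structures on nonnilpotent, solvable 3D Lie groups*, arXiv:2201.06414.

[J] P. Jouan, *Equivalence of control systems with linear systems on Lie groups and homogeneous spaces*, ESAIM Control Optim. Calc. Var. 16 (2010); arXiv:0812.0058.

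[K] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[L] O. Loos, *Lie transformation groups of Banach manifolds*, J. Differential Geom. 5 (1971), 175–185.

[M] G. D. Mostow, *The extensibility of local Lie groups of transformations and groups on surfaces*, Ann. of Math. 52 (1950), 606–636.

[P] R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).
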